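\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{\bigskipamount}{\bigskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\ }{\ $\blacksquare$\par\bigskip}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\detp}{\operatorname{det}_+}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
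\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\LARGE\bf On the Kobayashi pseudometric and automorphisms of weakly pseudoconvex K\"ahler manifolds\\[4mm]}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\hspace{0.08\linewidth}
\begin{minipage}[t]{0.82\linewidth}
{\bf Abstract}\\
Let $M$ be a K\"ahler manifold with a smooth plurisubharmonic exhaustion, for example a compact K\"ahler manifold or a Stein manifold. We prove that the Kobayashi pseudometric of $M$ is degenerate at every point unless the automorphism group acts properly on $M$. This removes both projectivity and compactness from the theorem of Bogomolov, Kamenova, Lu and Verbitsky on automorphisms of infinite order. It also extends that theorem to all compact complex manifolds with Stein universal cover. The main step shows that a single point of nondegeneracy gives an invariant K\"ahler metric outside an analytic subset. The result fails without pseudoconvexity.
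\end{minipage}}

\tableofcontents

\section{Introduction}

Kobayashi showed that the automorphism group of a hyperbolic manifold acts properly, and that it is finite if the manifold is compact (\cite[\S5.4]{Ko}). Write $M_x$ for the set of points at Kobayashi pseudodistance zero from $x\in M$, and call $x$ a {\bf hyperbolic point} if $M_x=\{x\}$. According to Bogomolov, Kamenova, Lu and Verbitsky (\cite[Theorem 1.2]{BKLV}), a projective manifold with an automorphism of infinite order has no hyperbolic points. Here we extend this to non-compact manifolds, where the relevant property of the group is properness rather than finiteness.

A complex manifold is {\bf weakly pseudoconvex} if it has a smooth plurisubharmonic exhaustion function. Compact manifolds, Stein manifolds and holomorphically convex manifolds are examples. Our main result is proved in Section~\ref{S_Aut}.

\begin{theorem}\label{main}
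Let $M$ be a weakly pseudoconvex K\"ahler manifold on which $\Aut(M)$ does not act properly. Then $M_x\neq\{x\}$ for all $x\in M$, and the Royden--Kobayashi pseudonorm is Voisin-degenerate at every point.
\end{theorem}

For instance, if one automorphism of a Stein manifold has a saddle point or an attracting fixed point, then no point of the manifold is hyperbolic. The same holds if $\Aut(M)$ is not a Lie group. For automorphisms of infinite order we obtain the next two statements, each of which contains the projective case.

\begin{theorem}\label{infinite}
Let $M$ be a weakly pseudoconvex K\"ahler manifold on which every negative plurisubharmonic function is constant. Let $f$ be an automorphism of infinite order, and assume that some compact set $K$ meets $f^k(K)$ for infinitely many $k$. Then $M_x\neq\{x\}$ for all $x\in M$.
\end{theorem}

\begin{corollary}\label{compact}
Let $X$ be a compact complex manifold with infinite automorphism group. Assume that $X$ is K\"ahler, or that its universal cover is weakly pseudoconvex and K\"ahler (for example, Stein). Then $X_x\neq\{x\}$ for all $x\in X$.
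\end{corollary}

In the compact case it follows that every $X_x$ is connected and contains an entire curve, by \cite[Theorems 4.7 and 4.8]{BKLV}.

In Sections~\ref{S_Discs} and~\ref{S_Forms} we show that a hyperbolic point gives rise to an invariant structure on the whole manifold.

\begin{theorem}\label{metric}
Let $M$ be a weakly pseudoconvex K\"ahler manifold with a hyperbolic point. Then there are an $\Aut(M)$-invariant closed analytic subset $Z\subsetneq M$ and an $\Aut(M)$-invariant K\"ahler metric on $M\setminus Z$. This metric is a finite sum of Bergman forms of Hilbert spaces of pluricanonical forms on $M$.
\end{theorem}

Section~\ref{S_Discs} builds on recent work on compact manifolds. OpenAI \cite{OAI} proved that a compact hyperbolic K\"ahler manifold has ample canonical bundle, by varying an extremal disc along a frame which is unitary on the boundary. Such frames had been used by Du, Guo and Xie (see the account in \cite{Zh}). Zhang \cite{Zh} showed that a bound on discs at one point makes $K_M$ big, provided that it is nef. The Green energy and the exponential term in our functional appear in the work of Li, Sun, Wang and Zhou \cite{LSWZ}. Qin and Tian \cite{QT} proved a volume estimate on compact K\"ahler manifolds which allows rational curves and uses hyperbolicity only on an open set. The compact K\"ahler case of our results should therefore be regarded as essentially contained in their work.

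The contribution of the present paper is the non-compact case. There the boundaries of the discs have to be confined, and pluricanonical forms have to be constructed without numerical criteria for bigness. Moreover, these forms may span infinite-dimensional spaces, and properness along $Z$ needs a separate argument. We do not know whether Corollary~\ref{compact} holds for every compact complex manifold.

\section{Preliminaries}

Manifolds are connected and of dimension $n\geq1$. We write $D_r$ for the disc of radius $r$ and $D=D_1$. We abbreviate ``plurisubharmonic'' to ``psh'' and put $dd^c=\sqrt{-1}\,\partial\bar\partial$. Real $(1,1)$-forms $\theta$ are identified with Hermitian forms, and $\theta(v)$ is the value on a vector $v$. The Kobayashi pseudometric is $d_M$, and the Royden--Kobayashi pseudonorm is $|\ |_M$.

\begin{definition}
The group $\Aut(M)$ {\em acts properly} if, for each compact $K\subset M$, every sequence $g_k\in\Aut(M)$ with $g_k(K)\cap K\neq\emptyset$ has a subsequence converging locally uniformly to an automorphism. In this case $\Aut(M)$ is locally compact, hence a Lie group (\cite{BM}).
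\end{definition}

\begin{definition}[\cite{BKLV}]
The pseudonorm $|\ |_M$ is {\em Voisin-degenerate} at $x$ if there are holomorphic maps $\phi_k\colon D\to M$ with $\phi_k(0)\to x$ and $|\phi_k'(0)|\to\infty$.
\end{definition}

\begin{lemma}\label{point}
For $x\in M$ the following are equivalent.
\begin{enumerate}
\item[(i)] The point $x$ is hyperbolic.
\item[(ii)] There are a coordinate unit ball $B$, a neighbourhood $U\subset B$ of $x$ and $r\in(0,1)$ such that every holomorphic $\phi\colon D\to M$ with $\phi(0)\in U$ maps $\overline D_r$ into $B$.
\item[(iii)] The pseudonorm $|\ |_M$ is not Voisin-degenerate at $x$.
\end{enumerate}
\end{lemma}

\begin{pf}
Assume (i), and take a ball $B\ni x$ which is relatively compact in a chart. By continuity, $d_M(x,\cdot)\geq2\eta>0$ on $\partial B$. Let $U=\{y\in B\mid d_M(x,y)<\eta\}$, and let $D_r$ have Poincar\'e radius $\eta$. Then $\phi(\overline D_r)$ misses $\partial B$, which gives (ii). The Cauchy estimates show that (ii) implies (iii). Finally, (iii) means that $|\ |_M$ dominates a Hermitian norm near $x$. This implies (i), since $d_M$ is the integrated form of $|\ |_M$ (\cite{Ro}).
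\end{pf}

We use three facts about discs.

\begin{theorem}[{mean value inequality, \cite[Lemma 4.3.1]{MS}}]\label{mvi}
Let $K$ be a compact subset of a K\"ahler manifold $(M,\omega)$. There are $\hbar,C>0$ such that every holomorphic $\phi\colon D_r\to M$ with values in $K$ and $\int_{D_r}\omega(\phi')<\hbar$ satisfies $\omega(\phi'(0))\leq Cr^{-2}\int_{D_r}\omega(\phi')$.
\end{theorem}

\begin{theorem}[{matrix factorization, \cite[Theorem 8.1.1]{PS}}]\label{frame}
A Hermitian holomorphic vector bundle on a neighbourhood of $\overline D$ has a smooth frame over $\overline D$ which is holomorphic on $D$ and unitary on $\partial D$.
\end{theorem}

\begin{theorem}[{Forstneri\v c, \cite[Theorem 1.2]{Fo2}}]\label{chart}
Let $\phi\colon\overline D\to M$ be continuous, and holomorphic on $D$. Then $\phi(z)=\Xi(z,f(z))$, where $f\colon\overline D\to\C^n$ is continuous and holomorphic on $D$, and $\Xi(z,w)$ is a holomorphic map to $M$, defined near the graph of $f$, whose differential $\Xi_w$ is invertible.
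\end{theorem}

\begin{definition}
A {\em weight} is the logarithm of a possibly degenerate volume form. In each chart it is a function $u$ with values in $[-\infty,\infty)$, and $e^u$ transforms like the determinant of a Hermitian form. For a Hermitian form $Q$ put $\detp Q=\det Q$ if $Q\geq0$, and $\detp Q=0$ otherwise. This is a continuous nondecreasing function of $Q$. An upper semicontinuous weight $u$ is a {\em subsolution} if
\[
\detp dd^cq(y)\geq e^{q(y)}
\]
whenever $q$ is a smooth weight near a point $y$ with $q\geq u$ and $q(y)=u(y)$.
\end{definition}

\begin{theorem}[{Eyssidieux--Guedj--Zeriahi, \cite[\S1]{EGZ}}]\label{visc}
A subsolution $u\not\equiv-\infty$ is psh. On a coordinate ball where $u$ is bounded, the Bedford--Taylor measure $(dd^cu)^n$ dominates a positive multiple of the Lebesgue measure.
\end{theorem}

If $\sigma$ is a section of $K_M^{m+1}$ and $u$ is a weight, then $|\sigma|^2e^{-mu}$ is a volume form.

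\begin{theorem}[{Demailly, \cite[Th\'eor\`eme 5.1]{De}}]\label{L2}
Let $u$ be a psh weight on a weakly pseudoconvex K\"ahler manifold $M$. Let $\beta$ be a $\bar\partial$-closed $(0,1)$-form of class $L^2_{\rm loc}$ with values in $K_M^{m+1}$. Assume that $\sqrt{-1}\,\bar\beta\wedge\beta\leq mN\,(dd^cu)_{\rm ac}$ almost everywhere, where $N\geq0$ is a measurable section of $|K_M^{m+1}|^2$ with $\int_MNe^{-mu}<\infty$, and ``ac'' denotes the absolutely continuous part. Then $\beta=\bar\partial v$ with $\int_M|v|^2e^{-mu}\leq\int_MNe^{-mu}$.
\end{theorem}

\section{Holomorphic discs through a hyperbolic point}\label{S_Discs}

From now on $(M,\omega)$ is a K\"ahler manifold with a smooth psh exhaustion $\rho\geq0$. On $\Omega_c=\{\rho<c\}$ consider the psh function
\[
b=1+\log\frac c{c-\rho}\geq1 .
\]
It tends to infinity at $\partial\Omega_c$, and its derivatives of order $j\geq1$ are $O(e^{jb})$.

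\begin{definition}
A {\em barrier} on $\Omega_c$ is a smooth weight $s$ such that
\begin{equation}\label{super}
\detp dd^cs<e^s,
\end{equation}
and such that $s-5nb$ extends smoothly to a neighbourhood of $\overline\Omega_c$.
\end{definition}

Barriers exist on every $\Omega_c$. Indeed, if $s_0$ is a smooth weight on $M$, then $\detp dd^c(s_0+5nb)=O(e^{2nb})$, so $s_0+5nb+C$ is a barrier for large $C$. This section is devoted to the following estimate.

\begin{theorem}\label{key}
Let $B$, $U$ and $r$ be as in Lemma~\ref{point}(ii). There is a constant $C(n,r)$ such that, in the coordinates of $B$, every barrier $s$ on every $\Omega_c$ satisfies $s\geq-C(n,r)$ on $U\cap\Omega_c$.
\end{theorem}

Fix a barrier $s$ on $\Omega=\Omega_c$ and a point $x\in U\cap\Omega$. The constants $C$ below may depend on $s$ and $x$, but not on the disc under consideration. Put $\hat\omega=\omega+dd^c(b^2)$. This K\"ahler form on $\Omega$ dominates each of $\omega$, $dd^cb$ and $\sqrt{-1}\,\partial b\wedge\bar\partial b$.

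\begin{lemma}\label{metrics}
There is a Hermitian metric $h_0$ near $\overline\Omega$ such that $h=e^{5b}h_0$ satisfies $\det h=e^s$ and $\Tr_hdd^cs\leq n$ on $\Omega$. For small $\tau>0$ we have $h'=h-\tau\hat\omega\geq h/2$, and the Chern curvatures of $h$ and $h'$ are bounded by $C\hat\omega$.
\end{lemma}

\begin{pf}
The infimum of $\Tr_hQ$ over all $h$ with $\det h=e^s$ is $n(e^{-s}\det Q)^{1/n}$ if $Q\geq0$, and $-\infty$ otherwise. By \eqref{super}, a suitable $h_0$ therefore exists near each point of $\Omega$. Near $\partial\Omega$ any $h_0$ with determinant $e^{s-5nb}$ will do, because then $\Tr_hdd^cs=O(e^{-3b})$. Glue the inverse metrics by a partition of unity. The trace inequality is preserved, and the concavity of $\log\det$ gives $\det h\leq e^s$. Multiplication by a function $\geq1$ restores equality.

The derivatives of order $j$ of $\hat\omega$ are $O(e^{(j+3)b})$, so $e^{-5b}\hat\omega$ is bounded in $C^2$. For small $\tau$ the metric $e^{-5b}h'$ is thus at least $h_0/2$ and has bounded curvature. The factor $e^{5b}$ changes the curvature by $-5\,dd^cb$.
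\end{pf}

For a holomorphic disc $\phi\colon D\to\Omega$ put $a=\hat\omega(\phi')$ and $a_0=\omega(\phi')\leq a$. Let $v$ be a holomorphic section of $\phi^*TM$, and $\Gamma$ the Gram matrix of a holomorphic frame. For either of the metrics $h$ and $h'$, with its Chern connection $\nabla$, the curvature bound gives
\begin{equation}\label{bochner}
\begin{gathered}
(|v|^2)_{z\bar z}=|\nabla v|^2+O(a|v|^2),\\
(\log|v|^2)_{z\bar z}\geq-Ca,\qquad |(\log\det\Gamma)_{z\bar z}|\leq Ca .
\end{gathered}
\end{equation}
The same holds for $h_0$, with $a_0$ in place of $a$.

In this section $\int$ is the Lebesgue integral over $D$, $\oint$ is the mean over a circle (by default $\partial D$), and $P$ is the harmonic extension from $\partial D$. Let
\[
G(z,\zeta)=\log\left|\frac{1-\bar\zeta z}{z-\zeta}\right|,\qquad T(z)=\frac2\pi\int G(z,\cdot)\,a_0 ,
\]
so that $T_{z\bar z}=-a_0$. For $0<\alpha\leq1/4$ put $\kappa=(1-|z|^2)^{-\alpha}$. On discs with $\phi(0)=x$ we use the functionals
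\[
A=\int a,\qquad I=\int Ta_0,\qquad V=A+I,\qquad W=\int\kappa a,
\]
\[
F=\oint_{|z|=r}|\phi|^2\in[0,1],\qquad
\delta=-s(x)-\frac2\pi\int G(0,\cdot)\,(dd^cs)(\phi').
\]
Here $|\phi|$ and $s(x)$ are computed in the coordinates of $B$. The Green energy $I$ prevents bubbling, and $W$ controls the disc near its boundary. Let $\cD_\alpha$ be the set of discs in $\Omega$ centred at $x$ with $V,W<\infty$. Let $\cD\subset\cD_\alpha$ consist of those which extend to holomorphic maps from a neighbourhood of $\overline D$ to $\Omega$.

\begin{lemma}\label{cpt}
(i) If $V\leq R$, then $a_0\leq C_R(1-|z|^2)^{-2}$ and $T\leq C_R$.

(ii) The discs with $V,W\leq R$ extend continuously to $\overline D$, take values in a fixed compact subset of $\Omega$, and form a compact set for uniform convergence. On this set $F$ and $\delta$ are continuous, and $V$ and $W$ are lower semicontinuous.
\end{lemma}

\begin{pf}
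Let $E_z$ be the image of $D_t$ under an automorphism of $D$ sending $0$ to $z$. On $E_z\times E_z$ we have $G\geq\log(1/2t)$. Since $I\leq R$, we can choose $t=t(R)<1/2$ so that $\int_{E_z}a_0<\hbar$ for all $z$. Theorem~\ref{mvi} for $K=\overline\Omega$ gives
\begin{equation}\label{bloch}
(1-|z|^2)^2a_0(z)\leq C_R\int_{E_z}a_0 .
\end{equation}
This proves the first bound in (i). The second follows from it, because $G(z,\cdot)\leq\log(1/t)$ outside $E_z$.

If also $W\leq R$, then \eqref{bloch} gives $a_0\leq C_R(1-|z|)^{\alpha-2}$. Hence the discs are uniformly H\"older continuous as maps to $M$. Next, $\int\kappa|d(b\circ\phi)|^2\leq CR$. Consider the averages of $b\circ\phi$ over the discs $\{|\zeta-z|<(1-|z|)/2\}$. By the Poincar\'e inequality, they change by at most $C_R(1-|z|)^{\alpha/2}$ when $z$ moves along a radius and $1-|z|$ decreases by a factor of at most $2$. These errors are summable, and $b\circ\phi$ is uniformly bounded near $0$ by (i). So the averages are uniformly bounded. As $b\circ\phi$ is subharmonic, it is uniformly bounded too, and the discs stay in a compact subset of $\Omega$. The rest follows from the Arzel\`a--Ascoli theorem, dominated convergence and Fatou's lemma.
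\end{pf}

Let $\phi\in\cD$. Take a frame $e^0$ of $(\phi^*TM,h_0)$ as in Theorem~\ref{frame}, and a holomorphic function $g$ with $|g|^2=e^{-5P(b\circ\phi)}$. The frame $e=ge^0$ is $h$-unitary on $\partial D$. Green's formula for the logarithm of its Gram determinant gives
\begin{equation}\label{delta}
\delta(\phi)=\log|\det e(0)|^2
\end{equation}
in the coordinates of $B$. Let $p$ be a polynomial of degree at most $n+1$ with $p(0)=0$ and $\oint|p|^2=1$. For each $i$ take a holomorphic family $\Phi(z,t)$ of discs centred at $x$, smooth up to $\partial D$, with $\Phi(\cdot,0)=\phi$ and velocity $\Phi_t(\cdot,0)=v_i=pe_i$. For a functional on discs, let $\cL$ denote the sum of $\partial_t\partial_{\bar t}|_{t=0}$ over these $n$ families.

\begin{lemma}\label{var}
There is $c_0>0$, depending only on $n$ and $r$, such that
\[
\cL F\geq c_0e^{\delta/n},\qquad \cL\delta\geq-n,\qquad \cL V\leq C(1+V).
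\]
\end{lemma}

\begin{pf}
By the inequality of arithmetic and geometric means and Jensen's inequality,
\[
\cL F=\oint_{|z|=r}|p|^2\sum|e_i|^2\geq n\,|\det e(0)|^{2/n}\exp\oint_{|z|=r}\log|p|^2 .
\]
The last factor is the square of the Mahler measure of $p(rz)$. It is bounded below in terms of $n$ and $r$, since every coefficient of $p(rz)$ is at most $2^{n+1}$ times that measure. With \eqref{delta}, this gives the first inequality.

For a closed real $(1,1)$-form $\theta$, a local potential shows that
\begin{equation}\label{swap}
\theta(\Phi_z)_{t\bar t}=\theta(\Phi_t)_{z\bar z}.
\end{equation}
Since $v_i(0)=0$, Green's formula gives $\cL\delta=-\oint|p|^2\Tr_hdd^cs\geq-n$.

By \eqref{swap} again,
\[
\tau\,\cL A=\int\Big(\sum|v_i|_h^2\Big)_{z\bar z}-\sum\int\big(|v_i|_{h'}^2\big)_{z\bar z}.
\]
These integrals depend only on radial derivatives along $\partial D$. Let $\Gamma$ be the Gram matrix of $e$ for $h$. On $\partial D$ it is the identity, so $\Tr\Gamma$ and $\log\det\Gamma$ have the same radial derivative there. By \eqref{bochner}, $\log\det\Gamma$ is the Green potential of a function bounded by $Ca$, so this derivative has $L^1$-norm at most $CA$. As $\sum|v_i|_h^2=|p|^2\Tr\Gamma$, the first integral is at most $C(1+A)$.

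On $\partial D$ we have $|v_i|^2_{h'}\leq|p|^2\leq n+1$. Choose a smooth convex increasing function $\chi$ with bounded derivative, equal to $\exp$ on $(-\infty,\log(n+2)]$. The smooth function $\chi(\log|v_i|_{h'}^2)$ agrees with $|v_i|^2_{h'}$ near $\partial D$, and its derivative $\partial_z\partial_{\bar z}$ is at least $-Ca$ by \eqref{bochner}. So each of the remaining integrals is at least $-CA$, and $\cL A\leq C(1+A)$.

It remains to treat $I$. For one of the families put $\nu=\omega(\Phi_t)$ and $\mu=\langle\Phi_t,\Phi_z\rangle_\omega$. Since $\omega$ is closed, $(a_0)_t=\mu_z$ and $(a_0)_{t\bar t}=\nu_{z\bar z}$. As $I$ is a symmetric quadratic form in $a_0$,
\[
\tfrac12I_{t\bar t}=\int T\nu_{z\bar z}+\int T_t\,\overline{\mu_z}.
\]
The first term equals $\int a_0(P\nu-\nu)$. The function $T_t$ vanishes on $\partial D$ and satisfies $T_{tz\bar z}=-\mu_z$. So the second term equals both $\int|T_{t\bar z}|^2$ and $-\int T_{t\bar z}\,\bar\mu$. By the Cauchy--Schwarz inequality it is at most $\int|\mu|^2\leq\int a_0\nu$. Hence $I_{t\bar t}\leq2\int a_0P\nu\leq CA$, because $\nu\leq C$ on $\partial D$.
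\end{pf}

\begin{lemma}\label{tame}
For every $R$ there is $\alpha=\alpha(R)\in(0,1/4]$ such that all $\phi\in\cD$ with $V\leq R$ satisfy
\[
|e|_h\leq C_R,\qquad\int\kappa|\nabla e|_h^2\leq C_RW,\qquad\cL W\leq C_R(1+W).
\]
\end{lemma}

\begin{pf}
The planar vector field $z(1-|z|^2)^{-\alpha-1}$ has divergence at least $2\kappa(1-|z|^2)^{-2}$. Integration by parts gives Hardy's inequality
\begin{equation}\label{hardy}
\int\frac{\kappa|f|^2}{(1-|z|^2)^2}\leq\int\kappa|df|^2
\end{equation}
for smooth $f$ on $\overline D$ vanishing on $\partial D$.

Let $\Gamma$ be the Gram matrix of $e^0$ for $h_0$, and let $\nabla^0$ be the Chern connection of $h_0$. By \eqref{bochner} and the maximum principle, $\Gamma\leq e^{CT}$ and $|\log\det\Gamma|\leq CT$. Hence $C_R^{-1}\leq\Gamma\leq C_R$ by Lemma~\ref{cpt}. The function $Q=\Tr\Gamma-n-\log\det\Gamma$ therefore satisfies
\[
0\leq Q\leq C_R|\Gamma-\mathrm{Id}|^2,\qquad Q_{z\bar z}\geq|\nabla^0e^0|^2-C_Ra_0 .
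\]
It vanishes to second order on $\partial D$. We also have $\kappa_{z\bar z}\leq2\alpha\kappa(1-|z|^2)^{-2}$ and $|d\Gamma|\leq C_R|\nabla^0e^0|$. So the finite number $Y=\int\kappa|\nabla^0e^0|^2$ satisfies, by \eqref{hardy},
\[
Y\leq\int\kappa_{z\bar z}Q+C_RW\leq\alpha C_RY+C_RW,
\]
with constants independent of $\alpha$. For small $\alpha$ this gives $Y\leq C_RW$.

Now put $f=b\circ\phi-P(b\circ\phi)\leq0$. Then
\[
|e|_h^2=e^{5f}|e^0|^2_{h_0}\leq C_R,\qquad|\nabla e|_h^2=e^{5f}|\nabla^0e^0+5f_ze^0|_{h_0}^2 .
\]
Since $P(b\circ\phi)$ is harmonic, $\int\langle df,d(\kappa f)\rangle=\int\langle d(b\circ\phi),d(\kappa f)\rangle$. Using $|d\kappa|\leq2\alpha\kappa(1-|z|^2)^{-1}$ and \eqref{hardy}, we get
\[
(1-2\alpha)\|df\|\leq(1+2\alpha)\|d(b\circ\phi)\|\leq CW^{1/2}
\]
for the norms in $L^2(\kappa)$. This proves the second estimate. The third follows from \eqref{swap}, since \eqref{bochner} for $h$ and $h'$ gives $\tau\,\hat\omega(v_i)_{z\bar z}\leq|\nabla v_i|_h^2+Ca|v_i|_h^2$.
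\end{pf}

\begin{pf}[Proof of Theorem~\ref{key}]
Put $\Lambda=4/c_0$ and $J=F-\Lambda e^{-\delta/n}\leq1$. Let $S$ and $S_\e$ be the suprema of $J$ and of $J-\e V$ on $\cD$, so that $S_\e\to S$ as $\e\to0$. The suprema on $\cD_\alpha$ are the same, because replacing $\phi(z)$ by $\phi(tz)$ decreases $V$, and changes $J$ arbitrarily little as $t\to1$. The constant disc gives
\begin{equation}\label{const}
S\geq-\Lambda e^{s(x)/n}.
\end{equation}

Fix $\e>0$, and put $R=1+(S-S_\e+1)/\e$ and $\alpha=\alpha(R)$. For $\eta>0$, Lemma~\ref{cpt} shows that $J-\e V-\eta W$ attains its maximum on $\cD_\alpha$ at some disc $\phi$. As $\eta\to0$ this maximum tends to $S_\e$. Therefore
\begin{equation}\label{small}
\eta W(\phi)\to0,\qquad J(\phi)\geq S_\e-o(1),\qquad\e V(\phi)\leq S-S_\e+o(1).
\end{equation}
In particular $V(\phi)\leq R-1$ for small $\eta$.

Write $\phi=\Xi(z,f(z))$ by Theorem~\ref{chart}. Let $\mathcal H$ be the Hilbert space of holomorphic maps $\tilde f\colon D\to\C^n$ with $\int\kappa|\tilde f'|^2<\infty$. In terms of Taylor coefficients, its squared norm is equivalent to $\sum(1+j)^{1+\alpha}|\tilde f_j|^2$. Thus $\mathcal H$ embeds in $C^0(\overline D)$, and polynomials are dense in it. We have $f\in\mathcal H$, and the elements $\tilde f$ near $f$ with $\tilde f(0)=f(0)$ define discs in $\cD_\alpha$.

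All our functionals are smooth in $\tilde f$. This is clear for $F$. The densities $a$, $a_0$ and $(dd^cs)(\phi')$ are Hermitian forms in $(1,\tilde f')$ whose coefficients are smooth functions of $(z,\tilde f)$. So they depend smoothly on $\tilde f$ for the norm $\int\kappa|a|+\sup(1-|z|^2)^2|a|$. For this norm $A$, $W$ and $\delta$ are continuous affine functionals of the densities, and $I$ is a continuous quadratic form.

Let $f_j\to f$ be the Taylor polynomials of $f$. For large $j$ they define discs in $\cD$ with $V\leq R$ and with $W$ bounded. By Lemma~\ref{tame}, the frames $e^j$ of these discs, written in the chart $\Xi$, are bounded in $\mathcal H$. The polynomials of degree at most $n+1$ vanishing at $0$ form a space of dimension $n+1$. So we can choose a normalized $p_j$ such that the complex linear form $\partial\delta$ at $f$ vanishes on $p_je^j_1,\dots,p_je^j_n$. Along these vectors the Levi form of $-\Lambda e^{-\delta/n}$ at $f$ is $(\Lambda/n)e^{-\delta/n}$ times that of $\delta$.

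The Levi form of $J-\e V-\eta W$ at $f$ is nonpositive. The Levi forms of $F$, $\delta$, $V$ and $W$ at $f_j$ converge in norm to those at $f$. Summing over the vectors $p_je^j_i$, applying Lemmas~\ref{var} and~\ref{tame} at $f_j$, and letting $j\to\infty$, we find that $\phi$ satisfies
\[
c_0e^{\delta/n}\leq\Lambda e^{-\delta/n}+C\e(1+V)+C_R\,\eta(1+W).
\]
Let $\eta\to0$ and then $\e\to0$. By \eqref{small} we obtain discs with $J\to S$ and $c_0e^{\delta/n}\leq\Lambda e^{-\delta/n}+o(1)$. For these discs $\Lambda e^{-\delta/n}\geq\sqrt{c_0\Lambda}-o(1)=2-o(1)$, so $S\leq-1$. Now \eqref{const} gives $e^{s(x)/n}\geq c_0/4$.
\end{pf}

\section{Invariant volume forms and pluricanonical forms}\label{S_Forms}

In this section $M$ has a hyperbolic point $x$. We first apply Perron's method to the barriers. The result replaces the limit of the K\"ahler--Einstein volume forms of an exhaustion, which is used for pseudoconvex domains in \cite{CY,MY}.

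\begin{lemma}\label{glue}
Let $s$ be a barrier on $\Omega_c$, and let $q$ be a smooth weight satisfying \eqref{super} on an open set $O\subset\Omega_c$. Assume that $\{y\in O\mid q(y)\leq s(y)+\eta\}$ is compact for some $\eta>0$. Then for every $\e>0$ there is a barrier $s'\leq s$ on $\Omega_c$ with $s'\leq q+\e$ on $O$.
\end{lemma}

\begin{pf}
Add to $q$ a constant in $(0,\e)$ such that $0$ becomes a regular value of $f=q-s$. Take a smooth concave function $\chi$ with $\chi(t)=\min(t,0)$ for $|t|\geq1$ and $\chi''<0$ on $(-1,1)$. For small $\mu>0$ put $s'=s+\mu\chi(f/\mu)$ on $O$, and $s'=s$ elsewhere. Then $s'\leq\min(s,q)$, with equality where $|f|\geq\mu$. On the compact set $\{|f|\leq\mu\}$ we have
\[
dd^cs'=(1-\chi')\,dd^cs+\chi'\,dd^cq+\mu^{-1}\chi''\sqrt{-1}\,\partial f\wedge\bar\partial f .
\]
Since $\detp$ is continuous and nondecreasing, there is $t_0>0$ such that, for all small $\mu$, the strict inequality \eqref{super} holds for $s'$ wherever $\chi'\notin[t_0,1-t_0]$. At the other points $\chi''$ and $df$ are bounded away from zero. There $dd^cs'$ has a negative eigenvalue for small $\mu$, so $\detp dd^cs'=0$.
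\end{pf}

\begin{proposition}\label{weight}
There is an $\Aut(M)$-invariant subsolution $u$ on $M$ which is bounded near $x$.
\end{proposition}

\begin{pf}
Let $u$ be the infimum of all barriers, each extended by $+\infty$ outside its domain. It is upper semicontinuous, and it is bounded near $x$ by Theorem~\ref{key}.

Suppose that $u$ is not a subsolution, and let $q$ and $y$ violate the definition. In coordinates $w$ centred at $y$, add $\e(|w|^2-t^2/2)$ to $q$, with $\e$ and $t$ small. Then $q$ satisfies \eqref{super} near the closure of the ball $O=\{|w|<t\}$, while $q(y)<u(y)$ and $q>u$ on $\partial O$. By compactness, there are finitely many barriers whose minimum is less than $q$ on $\partial O$. Choose $\Omega_c$ containing $\overline O$ and the closures of their domains. Starting from any barrier on $\Omega_c$ and applying Lemma~\ref{glue} to each of them, we obtain a barrier $s$ on $\Omega_c$ with $s<q$ on $\partial O$. One more application, to $q$ and $O$, gives a barrier $s'$ with $s'(y)<u(y)$. This is absurd.

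Let $u_1$ be any subsolution and $s$ a barrier. If $u_1-s$ is positive somewhere, it attains a positive maximum $t$, since $s\to\infty$ at the boundary. The test weight $s+t$ then contradicts \eqref{super}. Thus $u$ is the largest subsolution, and so it is invariant.
\end{pf}

By Theorem~\ref{visc}, $u$ is psh. For $m\geq1$ let $H_m$ be the Hilbert space of holomorphic sections $\sigma$ of $K_M^{m+1}$ with $\int_M|\sigma|^2e^{-mu}<\infty$. The group $\Aut(M)$ acts on it by unitary operators. By a {\em ratio} we mean a meromorphic function $\sigma'/\sigma$, where $\sigma\neq0$ and $\sigma'$ lie in the same $H_m$.

\begin{proposition}\label{rank}
There are ratios $R_1,\dots,R_n$ with $dR_1\wedge\dots\wedge dR_n\not\equiv0$.
\end{proposition}

\begin{pf}
Take coordinate balls $B_1\Subset B_2$ around $x$ such that $u$ is bounded on $B_2$. By \cite[Proposition 9.1]{BT} there is a psh weight $\tilde u\geq u$, equal to $u$ outside $\overline B_1$, with $(dd^c\tilde u)^n=0$ on $B_1$. By Theorem~\ref{visc}, $\tilde u\neq u$. The function $f=\tilde u-u$ is bounded, supported in $\overline B_1$, and of class $W^{1,2}$. Choose $t>0$ such that $E=\{f>4t\}$ has positive measure.

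Let $\chi$ be a smooth convex function with $\chi=0$ on $(-\infty,t]$, $\chi'=1$ on $[4t,\infty)$ and $\chi''>0$ on $[2t,3t]$. Put $u'=u+\chi(f)$. Local regularization of $u$ and $\tilde u$ shows that $u'$ is psh and
\[
dd^cu'\geq\chi''(f)\sqrt{-1}\,\partial f\wedge\bar\partial f .
\]
Let $q=\tilde u+\chi(4t)-4t$. Then $u'=q$ on $E$, and $u'\geq q+2\gamma$ on $\{f\leq3t\}$ for some $\gamma>0$. Choose a smooth function $\zeta$ equal to $0$ on $(-\infty,2t]$ and to $1$ on $[3t,\infty)$.

Let $g$ be holomorphic on $B_2$ with $\int_{B_2}|g|^2e^{-mq}\leq1$, and regard it as a local section of $K_M^{m+1}$. Apply Theorem~\ref{L2} to $u'$ and $\beta=\bar\partial(\zeta(f)g)$. We may take $N=C|g|^2$ on $\{2t\leq f\leq3t\}$ and $N=0$ elsewhere. Since $u'-u$ is bounded, the section $\sigma=\zeta(f)g-v$ belongs to $H_m$, and
\begin{equation}\label{approx}
\int_E|\sigma-g|^2e^{-mq}\leq Ce^{-2\gamma m},
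\end{equation}
where $C$ is independent of $m$ and $g$.

Let $R_1,\dots,R_k$ be a maximal family of ratios with generically independent differentials, and suppose that $k<n$. Choose a density point $y$ of $E$ at which the $R_i$ are holomorphic with independent differentials. There are local coordinates $(\ell,w)$ centred at $y$ such that $w$ includes the functions $R_i-R_i(y)$, and $\ell$ is an affine function on $B_2$ with $|\ell|\leq1$. By maximality, every ratio depends only on $w$ in a polydisc $\Pi$ centred at $y$. Put $\e=\gamma/20$. Shrink $\Pi$ so that $q\leq q(y)+\e$ on $2\Pi$ and $E$ fills at least $9/10$ of $\Pi$.

The Ohsawa--Takegoshi theorem \cite{OT}, applied to the point $y\in B_2$, gives $g$ with $\int_{B_2}|g|^2e^{-mq}=1$ and $|g(y)|^2\geq C^{-1}e^{mq(y)}$. As $m\to\infty$, the psh function $m^{-1}\log|g|^2-q(y)$ is at most $\e+o(1)$ on $\Pi$, and its mean over $\Pi$ is at least $-o(1)$. So it is at least $-9\e$ on a proportion $9/10-o(1)$ of $\Pi$. On that set $|g|^2e^{-mq}\geq e^{-\gamma m/2}$.

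Let $\sigma,\sigma'\in H_m$ approximate $g$ and $\ell g$ as in \eqref{approx}. Outside a subset of $E$ of measure $O(e^{-\gamma m})$, both $|\sigma-g|^2e^{-mq}$ and $|\sigma'-\ell g|^2e^{-mq}$ are at most $e^{-\gamma m}$. Therefore, for large $m$,
\[
|\sigma'/\sigma-\ell|\leq Ce^{-\gamma m/4}
\]
on at least half of $\Pi$. But $\sigma'/\sigma$ depends only on $w$, so by Fubini's theorem the measure of this set tends to zero. This contradiction shows that $k=n$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{metric}]
Let $R_j$ be a ratio of elements of $H_{m_j}$, as in Proposition~\ref{rank}. Let $\mathcal B_j=\sum|\sigma|^2$, the sum being taken over an orthonormal basis of $H_{m_j}$. Outside the base loci of these spaces, $\Theta=\sum_jdd^c\log\mathcal B_j$ is a smooth, closed, semipositive and invariant form. Its kernel is the common kernel of the holomorphic bundle-valued forms $\sigma\,d\sigma'-\sigma'\,d\sigma$, where $\sigma,\sigma'\in H_{m_j}$ and $1\leq j\leq n$. Let $Z$ be the union of the base loci and the set where these forms have rank less than $n$. It is analytic and invariant, and $Z\neq M$ by the choice of the $R_j$. On $M\setminus Z$ the form $\Theta$ is K\"ahler.
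\end{pf}

\section{Proper actions and automorphisms of infinite order}\label{S_Aut}

Theorem~\ref{metric} controls automorphisms only away from $Z$. The next lemma shows that convergence extends across an invariant analytic set. It does not use hyperbolicity.

\begin{lemma}\label{remove}
Let $Z\subsetneq M$ be a closed analytic subset, and let $\gamma_k$ be automorphisms of $M$ preserving $Z$. If $\gamma_k$ and $\gamma_k^{-1}$ converge to the identity locally uniformly on $M\setminus Z$, then $\gamma_k$ converges to the identity locally uniformly on $M$.
\end{lemma}

\begin{pf}
We must show that $y_k\to y$ implies $\gamma_k(y_k)\to y$. In a chart, take a small closed linear disc $\Delta$ centred at $y$ which meets $Z$ at most in $y$. Let $\Delta_k$ be its translate centred at $y_k$. The maximum principle for $\rho\circ\gamma_k$ shows that, for large $k$, the discs $\gamma_k(\Delta_k)$ lie in a compact set which does not change when $\Delta$ is shrunk. It is enough to prove that
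\begin{equation}\label{area}
\limsup\area\gamma_k(\Delta_k)\leq\area\Delta .
\end{equation}
Indeed, for small $\Delta$, Theorem~\ref{mvi} then makes these discs equicontinuous near their centres, and they converge to $\Delta$ away from the centres. In proving \eqref{area} we may pass to subsequences.

By duality, $H_2(M,M\setminus Z;\Z)\cong H_c^{2n-2}(Z;\Z)$ is the free abelian group on the $(n-1)$-dimensional components of $Z$, the coordinates being intersection numbers. The coordinates of $\gamma_k(\Delta_k)$ are nonnegative and have the same sum as those of $\Delta$. They involve only the finitely many components meeting a fixed compact set. So we may assume that the class of $\gamma_k(\Delta_k)$ is constant. It is represented by a finite sum $\Delta'$ of holomorphic discs transversal to $Z$, whose total area is as small as we wish.

Triangulate $M$ so that $Z$ is a full subcomplex (\cite{Lo}). Let $X_1$ be a finite subcomplex containing $\Delta'$ and all $\gamma_k(\Delta_k)$. The group $H_2(X_1,X_1\setminus Z)$ is finitely generated. Hence the kernel of its map to $H_2(M,M\setminus Z)$ dies in $H_2(X_2,X_2\setminus Z)$ for some larger finite subcomplex $X_2$. Thus
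\[
\gamma_k(\Delta_k)=\Delta'+c_k+\text{a boundary},
\]
where $c_k$ is a $2$-chain in $X_2\setminus Z$. The cycles $\partial c_k=\gamma_k(\partial\Delta_k)-\partial\Delta'$ have bounded length and lie in a fixed compact subset of $X_2\setminus Z$. There is a strong deformation retraction of $X_2\setminus Z$ onto a compact set $L$ containing that subset. So we may take $c_k$ to be a smooth chain in a fixed small neighbourhood of $L$ in $M\setminus Z$. Integrating $\omega$ before and after applying $\gamma_k^{-1}$, we get
\[
\area\gamma_k(\Delta_k)=\area\Delta'+\int_{c_k}\omega,\qquad
\area\Delta_k=\area\gamma_k^{-1}(\Delta')+\int_{c_k}(\gamma_k^{-1})^*\omega .
\]
Near $L$ the maps $\gamma_k^{-1}$ converge smoothly to the identity. The homotopy formula gives $\omega-(\gamma_k^{-1})^*\omega=d\beta_k$ there, with $\beta_k\to0$ uniformly. By Stokes' theorem the two integrals differ by $o(1)$. Hence $\area\gamma_k(\Delta_k)\leq\area\Delta_k+\area\Delta'+o(1)$, which proves \eqref{area}.
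\end{pf}

We also need a compactness property of reproducing kernels. Let $H$ be one of the spaces $H_{m_j}$ above. For $y\notin Z$ let $\xi_y\in H$ be a unit vector orthogonal to the sections vanishing at $y$.

\begin{lemma}\label{kernel}
For compact $K\subset M$, the set of vectors $\xi_y$ with $y\in K\setminus Z$ is relatively compact in the norm topology of $H$.
\end{lemma}

\begin{pf}
We may assume that $K$ lies in a coordinate ball $B$ on which the coherent ideal $\mathcal I$ generated by $H$ has finitely many generators $\sigma_1,\dots,\sigma_l\in H$. By Cartan's Theorem B, the map of Fr\'echet spaces $\mathcal O(B)^l\to H^0(B,\mathcal I)$ is onto, hence open. So there is a compact $L\subset B$ such that each $\sigma\in H$ can be written as $\sum f_i\sigma_i$ with $\sup_K|f_i|\leq C\sup_L|\sigma|$. If $\mathcal B$ is the Bergman kernel of $H$, this gives
\[
|\langle\sigma,\xi_y\rangle|=|\sigma(y)|\,\mathcal B(y)^{-1/2}\leq C\sup_L|\sigma|\qquad(y\in K\setminus Z).
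\]
Suppose that $\xi_{y_k}$ converges weakly to $\xi$. By Montel's theorem $\xi_{y_k}-\xi\to0$ uniformly on $L$. Hence $\langle\xi_{y_k}-\xi,\xi_{y_k}\rangle\to0$, and the convergence is in norm.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}]
By Lemma~\ref{point}, it suffices to assume that $M$ has a hyperbolic point and to prove that $\Aut(M)$ acts properly. Let $y_k$ and $g_k(y_k)$ lie in a compact set $K$, where $g_k\in\Aut(M)$. After enlarging $K$ we may assume that $y_k\notin Z$.

The $g_k$ are isometries of the connected Riemannian manifold $(M\setminus Z,\Theta)$, whose isometry group acts properly by the theorem of van Dantzig and van der Waerden (\cite[\S5.4]{Ko}). So either a subsequence of $g_k$ converges on $M\setminus Z$, together with the inverses, or $g_k(L)$ eventually leaves each compact subset of $M\setminus Z$, for every compact $L\subset M\setminus Z$.

In the second case the unitary operators $g_k^*$ on $H$ tend weakly to zero, because the norm of any element of $H$ is concentrated, up to a small error, on a compact subset of $M\setminus Z$. By Lemma~\ref{kernel} we may assume that $\xi_{y_k}$ and $\xi_{g_k(y_k)}$ converge in norm. Then $\langle g_k^*\xi_{g_k(y_k)},\xi_{y_k}\rangle\to0$. This is impossible, since the two unit vectors are proportional.

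So we may assume that $g_k$ and $g_k^{-1}$ converge on $M\setminus Z$. By Lemma~\ref{remove}, $g_l^{-1}g_k$ tends to the identity on all of $M$ as $k,l\to\infty$. Given coordinate balls $B_1\Subset B_2$, there is therefore an $l$ such that $g_k(B_1)\subset g_l(B_2)$ for all $k\geq l$. By Vitali's theorem $g_k$ converges on $B_1$. Thus $g_k$ converges locally uniformly on $M$. The same applies to $g_k^{-1}$, so the limit is an automorphism.
\end{pf}

The next proof follows Forstneri\v c's argument for real flows on Stein manifolds (\cite{Fo1}).

\medskip

\begin{pf}[Proof of Theorem~\ref{infinite}]
Suppose that $M$ has a hyperbolic point. By Theorem~\ref{main}, $\Aut(M)$ is a Lie group acting properly. The closure of a cyclic subgroup of a Lie group is discrete or compact. The assumption on $K$ shows that the group generated by $f$ is not discrete. Its closure is thus an infinite compact Lie group, and contains a circle.

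Average $\rho$ over this circle, and let $\theta_\zeta$ be the complex flow of its generator. The point $\theta_\zeta(y)$ is defined on a maximal strip $-\tau_-(y)<\operatorname{Im}\zeta<\tau_+(y)$, and $\rho(\theta_\zeta(y))$ is a convex function of $\operatorname{Im}\zeta$. Take a coordinate ball $B\Subset\Omega_c$. For $y\in B$ let $\tau_c(y)\in(0,\infty]$ be the first positive value of $\operatorname{Im}\zeta$ at which this function reaches $c$. By convexity, $\tau_c$ is continuous. The Hartogs domain $\{(y,w)\in B\times\C\mid|w|<e^{\tau_c(y)}\}$ is pseudoconvex, because near each boundary point over $B$ it is given by $\rho(\theta_\zeta(y))<c$, where $w=e^{-\sqrt{-1}\,\zeta}$. Hence $-\tau_c$ is psh or identically $-\infty$ on $B$.

As $c\to\infty$, $\tau_c$ increases to $\tau_+$. So $-\tau_+$ is a negative psh function on $M$ or is identically $-\infty$. In either case it is constant. Since $\tau_+(\theta_\zeta(y))=\tau_+(y)-\operatorname{Im}\zeta$, we get $\tau_+=\infty$, and likewise $\tau_-=\infty$. The complex orbits are therefore nonconstant entire curves through a dense set of points. This contradicts Lemma~\ref{point}(iii).
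\end{pf}

\begin{pf}[Proof of Corollary~\ref{compact}]
Suppose that $X$ has a hyperbolic point. Let $M=X$ in the first case, and let $M$ be the universal cover in the second. Discs lift to coverings, so $M$ has a hyperbolic point by Lemma~\ref{point}(iii). Every automorphism of $X$ has a lift sending a base point of $M$ into a fixed compact set. By Theorem~\ref{main}, the Lie group $\Aut(X)$ is compact. A nonzero holomorphic vector field on $X$ would give entire curves through a dense set of points. So $\Aut(X)$ is discrete, hence finite.
\end{pf}

\begin{remark}
Pseudoconvexity cannot be dropped from Theorem~\ref{main}. Let $f(z,w)=(2z,w/2)$, let $B\subset\C^2$ be the ball of radius $1/10$ centred at $(1,1)$, and consider the domain
\[
M=\{|zw|<1\}\cup\bigcup_{k\in\Z}f^k(B).
\]
The automorphism $f$ of $M$ has a saddle point, so $\Aut(M)$ does not act properly. Take $x\in B$ with $|zw|>1$. The function $zw$ is bounded on $M$. By the Schwarz lemma there is $r>0$ such that all discs centred near $x$ map $\overline D_r$ into $\{|zw|>1\}$. They map it into $B$, since the sets $f^k(B)$ are disjoint. Thus $x$ is hyperbolic.

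Both additional hypotheses of Theorem~\ref{infinite} are needed as well, as shown by an irrational rotation of $D$ and by the translation $z\mapsto z+1$ of $\C\setminus\Z$.
\end{remark}

\begin{remark}
We have not used \cite[Lemma 4.10]{BKLV}, on which the proof in the projective case was based. As stated, that lemma excludes Siegel discs for projective automorphisms of positive entropy, whereas such discs exist on rational surfaces (\cite{Mc}). It is therefore not enough to know that the iterates are equicontinuous on an open set. Our argument uses all the discs in $M$ through the hyperbolic point.
\end{remark}

\begin{remark}
The K\"ahler form is used in Lemmas~\ref{var} and~\ref{tame}, in the $L^2$ estimate, and in Lemma~\ref{remove}. For a general Hermitian form, the second variation of area has an interior term involving $dd^c\omega$, which we cannot bound. This is what prevents us from treating arbitrary compact complex manifolds.
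\end{remark}

{\small
\begin{thebibliography}{BKLV}

\bibitem[BT]{BT} E. Bedford, B. A. Taylor, {\em A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem[BM]{BM} S. Bochner, D. Montgomery, {\em Locally compact groups of differentiable transformations}, Ann. of Math. 47 (1946), 639--653.

\bibitem[BKLV]{BKLV} F. Bogomolov, L. Kamenova, S. Lu, M. Verbitsky, {\em On the Kobayashi pseudometric, complex automorphisms and hyperk\"ahler manifolds}, arXiv:1601.04333.

\bibitem[CY]{CY} S.-Y. Cheng, S.-T. Yau, {\em On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. 33 (1980), 507--544.

\bibitem[De]{De} J.-P. Demailly, {\em Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 457--511.

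\bibitem[EGZ]{EGZ} P. Eyssidieux, V. Guedj, A. Zeriahi, {\em Viscosity solutions to degenerate complex Monge--Amp\`ere equations}, Comm. Pure Appl. Math. 64 (2011), 1059--1094.

\bibitem[Fo1]{Fo1} F. Forstneri\v c, {\em Actions of $(\R,+)$ and $(\C,+)$ on complex manifolds}, Math. Z. 223 (1996), 123--153.

\bibitem[Fo2]{Fo2} F. Forstneri\v c, {\em Manifolds of holomorphic mappings from strongly pseudoconvex domains}, Asian J. Math. 11 (2007), 113--126.

\bibitem[Ko]{Ko} S. Kobayashi, {\em Hyperbolic complex spaces}, Grundlehren Math. Wiss. 318, Springer, 1998.

\bibitem[LSWZ]{LSWZ} Y. Li, H. Sun, Z. Wang, X. Zhou, {\em Disc functionals and rational curves}, arXiv:2611.30833.

\bibitem[Lo]{Lo} S. \L ojasiewicz, {\em Triangulation of semi-analytic sets}, Ann. Scuola Norm. Sup. Pisa 18 (1964), 449--474.

\bibitem[MS]{MS} D. McDuff, D. Salamon, {\em $J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

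\bibitem[Mc]{Mc} C. T. McMullen, {\em Dynamics on blowups of the projective plane}, Publ. Math. IH\'ES 105 (2007), 49--89.

\bibitem[MY]{MY} N. Mok, S.-T. Yau, {\em Completeness of the K\"ahler--Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions}, Proc. Sympos. Pure Math. 39, Part 1 (1983), 41--59.

\bibitem[OT]{OT} T. Ohsawa, K. Takegoshi, {\em On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987), 197--204.

\bibitem[OAI]{OAI} OpenAI, {\em Canonical ampleness of compact hyperbolic K\"ahler manifolds}, preprint, September 2026, github.com/openai/math.

\bibitem[PS]{PS} A. Pressley, G. Segal, {\em Loop groups}, Oxford University Press, 1986.

\bibitem[QT]{QT} X. Qin, Y. Tian, {\em Hyperbolicity, canonical ampleness, and compact complex spaces of general type}, arXiv:2611.41453.

\bibitem[Ro]{Ro} H. L. Royden, {\em Remarks on the Kobayashi metric}, Lecture Notes in Math. 185, Springer, 1971, 125--137.

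\bibitem[Zh]{Zh} S. Zhang, {\em Remark on Kobayashi's conjecture: a volume Schwarz lemma}, arXiv:2611.26524.

\end{thebibliography}}

\end{document}
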